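# Faber's theorem on rational preperiodic graphs, by reduction modulo 35

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faber proved that each of six graphs is the graph of rational preperiodic points of $z^2+c$ for infinitely many $c\in\mathbb Q$. We give a short proof that relies on no outside result. It uses monotonicity on the real line and arithmetic modulo 5 and 7. One explicit sequence of parameters serves for all six graphs.

## 1. Introduction

For $c\in\mathbb Q$, let $f=f_c$ be the map $z\mapsto z^2+c$. Let $\operatorname{PrePer}(f_c,\mathbb Q)$ be the directed graph on the rational numbers with finite forward orbit, with an arrow $a\to f(a)$ from each vertex $a$. We consider six graphs, with their standard labels.

- **4(1,1):** two fixed points, each with one further preimage.
- **4(2):** a 2-cycle, each of whose points has one further preimage.
- **6(1,1)** and **6(2):** the graphs 4(1,1) and 4(2), respectively, with two preimages attached to one non-periodic vertex.
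- **8(2,1,1):** the disjoint union of 4(1,1) and 4(2).
- **6(3):** a 3-cycle, each of whose points has one further preimage.

**Theorem 1** (Faber [5, Theorem 1.1]). *For each of these six graphs $G$, there are infinitely many $c\in\mathbb Q$ with $\operatorname{PrePer}(f_c,\mathbb Q)\cong G$.*

### Previous work

Walde and Russo [10] and Poonen [9] parametrized the values of $c$ for which $\operatorname{PrePer}(f_c,\mathbb Q)$ contains $G$. The difficulty is to exclude further points, and in particular cycles of arbitrary length. I know of two earlier methods.

Faber [5] covers $p$-adic filled Julia sets by small disks and applies the product formula, refining a technique of Benedetto. He chooses parameters using the Prime Number Theorem and a localized form of van der Corput's theorem on three-term progressions of primes. For the six-vertex graphs he also needs Poonen's determination of the rational points on several curves of genus 1 and 2. For 6(3) he further uses the nonexistence of rational 4-cycles (Morton) and 5-cycles (Flynn–Poonen–Schaefer).

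The second method combines Hilbert's irreducibility theorem with bounds on periods at primes of good reduction. Doyle and Krumm [2] use it for the analogous problem over quadratic fields. Olechnowicz [8, Theorem 4.1] uses it to show that, in any one-parameter family, a density-one set of specializations has the generic preperiodic graph. This gives Theorem 1 once the generic graphs of the six families over $\mathbb Q(t)$ have been determined.

### What is new

The proof below needs none of these tools. Long cycles are excluded by two lemmas of a few lines each. All other unwanted points are excluded by observing that eleven small integers are non-squares modulo 5 or 7. We obtain the following explicit form of Theorem 1.

For $t\in\mathbb Q\setminus\{0,-1\}$, put
$$u=\tfrac12\left(t+\tfrac1t\right),\qquad v=\tfrac12\left(t-\tfrac1t\right),\qquad\text{so that}\quad u^2-v^2=1.$$
Define $x_1,x_2,x_3$ by the linear equations
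$$x_1+x_2=t,\qquad x_2+x_3=-1-\frac1t,\qquad x_3+x_1=-\frac1{t+1}.$$
Write $P(s)=\{\pm s,\ \pm(1-s)\}$.

**Table 1.**

| $G$ | $c$ | $S$ |
|---|---|---|
| 4(1,1) | $v-v^2$ | $P(v)$ |
| 4(2) | $2v-(2v)^2-1$ | $P(2v)$ |
| 6(1,1) | $u-u^2$ | $P(u)\cup\{\pm v\}$ |
| 6(2) | $v-v^2-1$ | $P(v)\cup\{\pm u\}$ |
| 8(2,1,1) | $\frac14-u^2$ | $P(\frac12+u)\cup P(\frac12+v)$ |
| 6(3) | $x_2-x_1^2$ | $\{\pm x_1,\pm x_2,\pm x_3\}$ |

Congruences modulo $m$ are taken in the ring of rational numbers with denominator prime to $m$.

**Theorem 2.** *Let $t\in\mathbb Q$ satisfy $t\equiv2\pmod{35}$ and $1<t<\frac32$. Then, in every row of Table 1, the set of rational preperiodic points of $f_c$ is exactly $S$, and its graph is $G$.*

**Theorem 2 implies Theorem 1.** Take
$$t=1+\frac1{35n+1},\qquad n=1,2,3,\dots$$
In each row, $c$ is a rational function of $t$. It is nonconstant, since it tends to $-\infty$ as $t\to+\infty$. So it takes infinitely many values on this sequence.

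### Sources of the ingredients

The families in Table 1 are those of [9, 10], up to changes of variable like those in [5]. The description of 3-cycles by pairwise sums is due to Erkama [4]; see also [6].

Lemma 3 is a classical fact of real dynamics. A similar observation, for $-\frac34<c<\frac14$, is applied to rational orbits in [1, §2].

Lemma 4 is an instance of the standard fact that a cycle modulo $p$ through the critical point has only one cycle above it. Its proof uses a telescoping product of the kind found in [3, 4]. Morton and Raianu [7] observed that rational 3-cycles are $p$-adically attracting for suitable $p$.

## 2. Two lemmas on cycles

**Lemma 3.** *If $c\ge-1$, then every real cycle of $f_c$ has length 1 or 2.*

*Proof.* An increasing permutation of a finite set of real numbers is the identity. So a cycle contained in $[0,\infty)$, where $f$ is increasing, is a fixed point.

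Any other cycle meets $[c,0)$, because $f\ge c$ on $\mathbb R$. In that case $-1\le c<0$, so
$$f([c,0])=[c,\,c^2+c]\subseteq[c,0].$$
The cycle therefore lies in $[c,0]$. There $f$ is decreasing, so $f\circ f$ is increasing and fixes every point of the cycle. ∎

**Lemma 4.** *If $c\equiv1\pmod 5$, then $f_c$ has at most one rational cycle.*

*Proof.* A rational periodic point is a root of a monic polynomial $f^n(z)-z$ with 5-integral coefficients, so it is 5-integral. Modulo 5, the map $f$ acts by
$$0\to1\to2\to0,\qquad 3\to0,\qquad 4\to2.$$
Hence every rational cycle contains a point congruent to $0$.

Suppose that $a\ne b$ are periodic points with $a\equiv b\equiv0\pmod5$, and let $n$ be a common period. Applying the identity $f(x)-f(y)=(x-y)(x+y)$ repeatedly gives
$$a-b=f^n(a)-f^n(b)=(a-b)\prod_{i=0}^{n-1}\bigl(f^i(a)+f^i(b)\bigr).$$
So the product equals 1. But all its factors are 5-integral, and the first is $a+b\equiv0\pmod5$. This is a contradiction. ∎

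## 3. Proof of Theorem 2

### Step 1. The set $S$ carries the graph $G$.

For any $s$, substitution gives the following arrows.

- **(F)** If $c=s-s^2$, then $-s\to s\to s$ and $s-1\to1-s\to1-s$.
- **(T)** If $c=s-s^2-1$, then $s\to s-1\rightleftarrows-s\leftarrow1-s$.

Rows 1 and 3 are instances of (F), and rows 2 and 4 are instances of (T). Since $u^2-v^2=1$, we also have $f(\pm v)=u-1$ in row 3 and $f(\pm u)=v$ in row 4. In row 5, (F) applies with $s=\frac12+u$, and (T) applies with $s=\frac12+v$.

In row 6, write $A=x_1+x_2$, $B=x_2+x_3$ and $C=x_3+x_1$. Their defining formulas give
$$AB=-1-A,\qquad BC=-1-B,\qquad CA=-1-C.$$
We have $f(x_1)=x_2$ by the choice of $c$, and
$$f(x_2)-f(x_1)=A(B-C)=C-A=x_3-x_2,$$
$$f(x_3)-f(x_2)=B(C-A)=A-B=x_1-x_3.$$
Thus $\pm x_1\to x_2$, $\pm x_2\to x_3$ and $\pm x_3\to x_1$.

It remains to check that the listed points of $S$ are distinct. Every number in Table 1 is a polynomial with integer coefficients in $\frac12$, $t$, $\frac1t$ and $\frac1{t+1}$. As $t\equiv 2\pmod{35}$, **each of them is congruent modulo 35 to its value at $t=2$.** Table 2 lists these values; its last three columns are explained in Step 2.

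**Table 2.** Values at $t=2$, where $u=\frac54$, $v=\frac34$ and $(x_1,x_2,x_3)=(\frac{19}{12},\frac5{12},-\frac{23}{12})$.

| $G$ | $c$ | $S$ | leaves $\ell$ | $\ell-c$ | $\Delta$ |
|---|---|---|---|---|---|
| 4(1,1) | $\frac3{16}$ | $\pm\frac14,\pm\frac34$ | $-\frac34,-\frac14$ | $\frac{-15}{16},\frac{-7}{16}$ | $\Delta_2=\frac{-15}4$ |
| 4(2) | $-\frac74$ | $\pm\frac12,\pm\frac32$ | $\frac32,-\frac12$ | $\frac{13}4,\frac54$ | $\Delta_1=8$ |
| 6(1,1) | $-\frac5{16}$ | $\pm\frac14,\pm\frac34,\pm\frac54$ | $-\frac54,\frac34,-\frac34$ | $\frac{-15}{16},\frac{17}{16},\frac{-7}{16}$ | $\Delta_2=\frac{-7}4$ |
| 6(2) | $-\frac{13}{16}$ | $\pm\frac14,\pm\frac34,\pm\frac54$ | $\frac14,\frac54,-\frac54$ | $\frac{17}{16},\frac{33}{16},\frac{-7}{16}$ | $\Delta_1=\frac{17}4$ |
| 8(2,1,1) | $-\frac{21}{16}$ | $\pm\frac14,\pm\frac34,\pm\frac54,\pm\frac74$ | $-\frac74,\frac34,\frac54,-\frac14$ | $\frac{-7}{16},\frac{33}{16},\frac{41}{16},\frac{17}{16}$ | none |
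| 6(3) | $-\frac{301}{144}$ | $\pm\frac5{12},\pm\frac{19}{12},\pm\frac{23}{12}$ | $-\frac{19}{12},-\frac5{12},\frac{23}{12}$ | $\frac{73}{144},\frac{241}{144},\frac{577}{144}$ | none |

In each row of Table 2, the points of $S$ are distinct modulo 35, as one sees after multiplying by 4 (or by 12 in the last row). So they are also distinct for our $t$, and the graph of $f$ on $S$ is $G$.

### Step 2. A list of non-squares.

Call the elements of $S\setminus f(S)$ *leaves*. Put
$$\Delta_1=1-4c,\qquad \Delta_2=-3-4c.$$
These are the discriminants of the two factors in
$$f(f(z))-z=(z^2-z+c)(z^2+z+c+1).\tag{1}$$

We claim that $\ell-c$ is not a rational square for any leaf $\ell$, and that the discriminant named in the last column of Table 2 is not a rational square either.

Each of these numbers is congruent modulo 35 to its entry in the last two columns of Table 2. The denominators there are squares prime to 35. The numerators are
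$$-7,\ 8,\ 13,\ 17,\ 33\ \equiv\ 3,\ 3,\ 3,\ 2,\ 3\pmod5$$
and
$$-15,\ 5,\ 41,\ 73,\ 241,\ 577\ \equiv\ 6,\ 5,\ 6,\ 3,\ 3,\ 3\pmod7.$$
The squares modulo 5 are $0,1,4$, and the squares modulo 7 are $0,1,2,4$. This proves the claim.

### Step 3. Every rational periodic point lies in $S$.

In the last row, $c\equiv-\frac{301}{144}\equiv1\pmod5$. By Lemma 4, the 3-cycle in $S$ is the only rational cycle.

For the other five rows, the condition $1<t<\frac32$ gives $0<v<\frac12$ and $u>1$. Therefore
$$v-v^2>0,\qquad 2v-(2v)^2>0,\qquad u-u^2>\tfrac14-u^2=-\tfrac34-v^2>-1.$$
So $c>-1$ in all five rows. By Lemma 3, every rational periodic point is a root of one of the two quadratic factors in (1).

In rows 1, 3 and 5, both roots of the first factor lie in $S$: they are the two fixed points. In rows 2, 4 and 5, both roots of the second factor lie in $S$: they form the 2-cycle. In each remaining case, the factor has non-square discriminant by Step 2, so it has no rational root.

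### Step 4. Every rational preperiodic point lies in $S$.

Suppose that some rational preperiodic point lies outside $S$. By Step 3, its orbit eventually enters $S$. So there is a rational number $a\notin S$ with $f(a)\in S$.

If $f(a)=f(b)$ for some $b\in S$, then $a=\pm b$. This is impossible because $S=-S$. Hence $f(a)$ is a leaf $\ell$, and $\ell-c=a^2$. This contradicts Step 2. ∎

**Remark.** The inequality $1<t<\frac32$ was used only for the first five rows. For 6(3), every rational $t\equiv2\pmod{35}$ works, including the integers $2,37,72,\dots$
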